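\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\bU{\mathbf U}
\def\bA{\mathbf A}
\def\NS{\operatorname{NS}}
\def\Km{\operatorname{Km}}
\def\ip#1{\langle#1\rangle}

\title{Conics in Kummer surfaces of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find, in every degree, the maximal number of conics on a smooth complex
Kummer surface whose $16$ Kummer divisors are conics. From degree~$12$ on, we
also find the maximum in every odd characteristic. For quartics, we show that
the bound $800$ remains sharp in characteristic $p\ge631$ and fails for $p=29$.
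\end{abstract}

\maketitle

\section{Introduction}

The ground field is algebraically closed, of characteristic $p\ne2$; the
value $p=0$ is allowed.

A \emph{Barth--Bauer surface} is a smooth projective model of a Kummer surface
in which the $16$ Kummer divisors are conics, see~\cite{D4,D8}. Over~$\C$,
these are exactly the smooth $K3$-surfaces with $16$ disjoint smooth conics
(Nikulin~\cite{NK}). The degree of such a surface is always of the form~$4n$.
As in~\cite{D4}, when counting \emph{conics} we include pairs of intersecting
lines.

The first examples were the quartics with $352$ and $432$ conics of Barth and
Bauer \cite{BB,B16}. By a computer aided classification over~$\C$, Degtyarev
proved that the maximal number of conics is $800$ for $n=1$, see~\cite{D4},
and $176$ for $n=2$, see~\cite{D8}. Later he extended the first bound to all
smooth complex quartics~\cite{D}. To our knowledge, the maximum has not been
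determined for any other~$n$.

We extend the main theorem of~\cite{D4} in two other directions, letting both
the degree and the characteristic vary.

\subsection{Principal results}
Let $M(n)$ be as in Table~\ref{tab.M}.

\begin{table}[ht]
\caption{The numbers $M(n)$}\label{tab.M}
\small
\begin{tabular}{c|cccccccccc}
\hline
$n$&1&2&3&4&5&6&7&8&9&10\\
$M(n)$&800&176&88&64&40&48&36&32&32&40\\
\hline
\end{tabular}

\medskip
\begin{tabular}{c|ccccc}
\hline
$n$&11--15&16&17--19&20--28&$\ge29$\\
$M(n)$&28&32&28&24&20\\
\hline
\end{tabular}
\end{table}

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
Assume that $p=0$ or $n\ge3$. Then the maximal number of conics on a
Barth--Bauer surface of degree~$4n$ is $M(n)$, with exactly seven exceptions:
\begin{itemize}
\item it is $120$ for $(p,n)=(7,3)$,
\item it is $112$ for $(p,n)=(3,4)$,
\item it is $56$ for $(p,n)=(3,7)$,
\item it is $32$ for $(p,n)=(3,12)$, $(3,13)$, $(3,15)$, $(5,11)$.
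\end{itemize}
If $n\ge5$, every conic on such a surface is irreducible.
\end{theorem}

The values $M(1)$ and $M(2)$ are quoted from \cite{D4,D8}. The cases $n\ge3$
are proved below without a computer. As for quartics and octics, the maximum
is sometimes attained by a single surface.

\begin{theorem}[see \S\ref{proof.unique}]\label{th.unique}
For $n=3$, $6$, $10$, $16$, the complex Barth--Bauer surface
$X\subset\mathbb P^{2n+1}$ of degree~$4n$ with $M(n)$ conics is unique up to
projective equivalence. Its conics are irreducible, and its transcendental
lattice is $[4,0,16]$, $[4,0,8]$, $[4,0,4]$, $[4,2,4]$, respectively.
\end{theorem}

For quartics in positive characteristic we have a partial answer.

\begin{theorem}[see \S\ref{proof.quartic}]\label{th.quartic}
If $p\ge631$, the maximal number of conics on a Barth--Bauer quartic is
$800$. If $p=29$, there is a Barth--Bauer quartic with $960$ conics.
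\end{theorem}

We do not claim that the threshold $631$ is optimal, and we do not treat
octics in positive characteristic. The Kummer hypothesis cannot be dropped
from Theorem~\ref{th.main}: in all large degrees there are complex
$K3$-surfaces with $24$ conics (Rams and Sch\"utt~\cite{RS}).

\subsection{Contents of the paper}
In \S\ref{S.BB} we translate the problem to the abelian surface, as in the
original constructions \cite{BB,B16}. The conics are then counted by short
vectors in a Euclidean space of dimension at most~$5$. The upper bounds are
established in \S\ref{S.low} and \S\ref{S.high}, the examples are constructed
in \S\ref{S.examples}, and the proofs are completed in \S\ref{S.proofs}.

\subsection{Common notation}
We write $[a]$ for the lattice generated by a vector of square~$a$, and
$[a,b,c]$ for the lattice with Gram matrix
$\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. We put
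$\bU:=[0,1,0]$, and the root lattices $\bA_r$ are negative definite. The Gram
determinant of $x_1,\ldots,x_r$ is $\det(x_1,\ldots,x_r)$. The Picard number
is denoted by~$\rho$ and the transcendental lattice by~$T$.

\section{The Barth--Bauer families}\label{S.BB}

\subsection{Abelian surfaces}
Let $A$ be an abelian surface. The lattice $\NS(A)$ is even and hyperbolic,
and effective classes have nonnegative square. The classes in the positive
cone are ample, and the primitive classes on its boundary are those of
elliptic curves. We also use the following standard facts.

\smallskip
(A1) The Weil pairing assigns to $x\in\NS(A)$ an alternating form $b_x$ on
$A[2]\cong\F_2^4$, and $b_x=0$ if and only if $x\in2\NS(A)$, see
\cite[\S\S20, 23]{MAV}. Thus, $\NS(A)/2\NS(A)$ embeds into the $6$-dimensional
space of alternating forms. The Pfaffian is a split nondegenerate quadratic
form on this space, and it restricts to $\frac12x^2\bmod2$.

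(A2) Either $\rho(A)\le4$, or $p>0$ and $A$ is supersingular. In the latter
case $\rho(A)=6$ and the discriminant group of $\NS(A)$ is $(\Z/p)^2$ or
$(\Z/p)^4$. It is $(\Z/p)^2$ for a product of supersingular elliptic curves,
see \cite[\S6]{Ogus}.

(A3) Any even hyperbolic lattice of rank~$6$ with discriminant group
$(\Z/p)^2$ is $\NS(A)$ for some~$A$. Indeed, its discriminant form is
determined by the signature, so the lattice is unique by~\cite{NF}, and (A2)
applies.

(A4) Any even hyperbolic lattice $S\supset\bU$ of rank at most~$4$ embeds into
some $\NS(A)$ so that the quotient has no $2$-torsion. Indeed, adding summands
$[-2]$, we can assume that the rank is~$4$. By~\cite{SM}, $S$ is the
N\'eron--Severi lattice of a product of two elliptic curves over $\bar\Q$ with
complex multiplication by $\Q(\sqrt{\det S})$. If $p>0$, we reduce this product
modulo~$p$; the cokernel of the specialization map has no torsion prime
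to~$p$.

\smallskip
By (A2), the intersection form has rank at most~$4$ modulo~$p$. This gives us
a test which is used throughout the paper.

\begin{lemma}\label{lem.det}
If the Gram determinant of five classes in $\NS(A)$ is not zero, then $p>0$,
$\rho(A)=6$, and this determinant is a positive multiple of~$2p$. In
particular, it is not a power of~$2$. The Gram determinant of six classes is
minus a square. \qed
\end{lemma}

\subsection{Divisors on a Kummer surface}
Let $\sigma\colon\tilde A\to A$ be the blow-up of $A[2]$, with exceptional
curves $\tilde e_i$, $i\in A[2]$. Let $\pi\colon\tilde A\to X:=\Km(A)$ be the
quotient map and $e_i:=\pi(\tilde e_i)$ the Kummer divisors. A class
$u\in\NS(X)$ is determined by
\[
\pi^*u=\sigma^*x-\textstyle\sum a_i\tilde e_i,\qquad
x\in\NS(A),\quad a_i=u\cdot e_i.
\]
We write $u=(x;a)$ and $s:=\sum a_i$.

Line bundles on~$X$ are the equivariant line bundles on~$\tilde A$ with trivial
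action over the curves $\tilde e_i$. The signs by which the involution acts on
the fibres of a symmetric line bundle over $A[2]$ form a quadratic function,
see \cite[\S2]{MEq}. It follows that $(x;a)$ belongs to $\NS(X)$ if and only if
$a\bmod2$ is one of the $32$ functions $A[2]\to\F_2$ of degree at most~$2$ with
polar form~$b_x$. The sizes of their supports, with multiplicities shown as
exponents, are
\begin{equation}\label{eq.weights}
\begin{array}{ll}
0^1,\ 8^{30},\ 16^1&\text{if $x\in2\NS(A)$ (and then $8\mid x^2$)},\\
6^{16},\ 10^{16}&\text{if $x^2\equiv2\bmod4$},\\
4^4,\ 8^{24},\ 12^4&\text{otherwise}.
\end{array}
\end{equation}
In particular, $s$ is even.

Hence, the polarization of a Barth--Bauer surface has the form
$h=(2L;2,\ldots,2)$ for an ample class $L\in\NS(A)$. Put $L^2=2m$ and
$\deg x:=x\cdot L$. Then
\begin{equation}\label{eq.u}
h^2=4(m-8),\qquad 2u^2=x^2-\textstyle\sum a_i^2,\qquad u\cdot h=\deg x-s,
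\end{equation}
so that $m=n+8$. By the Hodge index theorem, the form
\[
\ip{x,y}:=\tfrac14\deg x\deg y-\tfrac12m\,(x\cdot y)
\]
is positive definite on $V:=(\NS(A)\otimes\R)/\R L$. (Up to a factor, it is the
Humbert invariant, cf.~\cite{Kani}.) We have $\dim V\le5$ and
\begin{equation}\label{eq.det}
\det(L,x_1,\ldots,x_r)=2m\,(-2/m)^r\det\bigl[\ip{x_i,x_j}\bigr].
\end{equation}

\subsection{Smoothness}
A class $G\in\NS(A)$ is \emph{short} if $G^2=0$ and $0<\deg G\le4$. The pair
$(A,L)$ is \emph{admissible} if it has no short classes. Criteria similar to
the next one are found in \cite{B94,GS}.

\begin{lemma}\label{lem.smooth}
For $m\ge11$, the class $h$ is very ample if and only if $(A,L)$ is admissible.
\end{lemma}

\begin{proof}
An elliptic subgroup $G\subset A$ projects to a curve of degree $\deg G-4$
on~$X$. Hence, the condition is necessary.

Conversely, $h$ is in the positive cone. By Saint-Donat~\cite{SD}, it suffices
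to rule out irreducible curves $u=(x;a)$ with $u^2=-2$, $u\cdot h\le0$ or with
$u^2=0$, $u\cdot h\le2$. Such a curve is not a Kummer divisor, so $x\ne0$ is
effective and all $a_i\ge0$. We have $\sum a_i^2\ge\max\{s,s^2/16\}$ and
$(\deg x)^2\ge22x^2$.

In the first case, $s^2\ge22x^2=22(\sum a_i^2-4)$, which is impossible for
$s\ge6$. Thus, $x^2=0$ and $\deg x\le s\le4$, i.e., $x$ is short. In the second
case, $(s+2)^2\ge22\sum a_i^2$, which implies $s=0$; again, $x$ is short.
\end{proof}

From now until the end of \S\ref{S.high}, we assume that $m\ge11$ and $(A,L)$
is admissible. We denote by $N$ the number of conics on~$X$, i.e., of classes
$u$ with $u^2=-2$ and $u\cdot h=2$.

\subsection{The conics}

\begin{proposition}\label{prop.types}
A conic $u=(x;a)$ other than a Kummer divisor has all $a_i\in\{0,1\}$, and $x$
is as in Table~\ref{tab.types}. Conversely, each class $x\in\NS(A)$ with
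$(x^2,\deg x)$ as in the table gives rise to the number of conics shown in the
last column.
\end{proposition}

\begin{table}[ht]
\caption{The classes giving rise to conics}\label{tab.types}
\small
\begin{tabular}{cccccc}
\hline
Type&$s$&$x^2$&$\deg x$&$\ip{x,x}$&Conics\\
\hline
$E$&4&0&6&$9$&4\\
$\Theta$&6&2&8&$16-m$&16\\
$D$&8&4&10&$25-2m$&24\\
$D^*$&10&6&12&$36-3m$&16\\
$\Theta^*$&12&8&14&$49-4m$&4, or 0 if $x\in2\NS(A)$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
We have $a_i\ge0$, $\deg x=s+2$, and $x^2=\sum a_i^2-4$. Hence,
\[
(s+2)^2\ge22\bigl(\textstyle\sum a_i^2-4\bigr).
\]
Assume that some $a_i\ge2$. Then $\sum a_i^2\ge\max\{s+2,s^2/16\}$, which
leaves $s=2$, $16$, $18$, or $20$. If $s=2$, then $x$ is short. In the other
three cases,
\[
\textstyle\sum(a_i-1)^2\le\frac1{22}(s+2)^2+20-2s<3.
\]
Then $14$ or $15$ of the $a_i$ are odd, contrary to~\eqref{eq.weights}.

Thus, all $a_i\le1$ and $x^2=s-4$. By~\eqref{eq.weights}, the values $s=0$,
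$2$, $14$, $16$ do not occur, and the others occur as stated.
\end{proof}

\begin{corollary}\label{cor.irr}
If $m\ge13$, only the types $E$ and $\Theta$ occur, and all conics are
irreducible.
\end{corollary}

\begin{proof}
The other types would have $\ip{x,x}<0$. A line $(x;a)$ has
$x^2=\sum a_i^2-4\ge0$, and $s=2$ would make $x$ short. Hence, $s\ge4$ for a
line and $s\ge8$ for a reducible conic.
\end{proof}

The letters $E$, $\Theta$, $D$, possibly decorated, always stand for classes of
the respective types. We let $t$ and $r$ be the numbers of classes of type $E$
and~$\Theta$. Since there are no short classes, each $E$ is primitive, and
$E\cdot\Theta\ge2$, as otherwise $\Theta-E$ would be short. For distinct
classes, the Hodge index theorem gives $E\cdot E'\ge1$ and
$\Theta\cdot\Theta'\ge3$. All other bounds on intersection numbers used below
follow from the Cauchy--Schwarz inequality in~$V$.

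\begin{lemma}[cf.~\cite{IKO}]\label{lem.3}
If $p=3$, $\rho(A)=6$, and $E\cdot E'=1$ for some $E$, $E'$, then $r=0$.
\end{lemma}

\begin{proof}
Under these assumptions, $A$ is a product of supersingular curves. A principal
polarization $\Theta$ of degree~$8$ is not a sum of two elliptic curves, as one
of them would be short. Hence, $A$ would be the Jacobian of a smooth genus~$2$
curve $y^2=\sum c_jz^j$ with zero Cartier operator. For $p=3$, this means that
$c_1=c_2=c_4=c_5=0$. Then the polynomial is a cube, which is a contradiction.
\end{proof}

\section{Surfaces of degree $12$ and $16$}\label{S.low}

\subsection{Equiangular lines}\label{s.lines}
Fix $x\in\NS(A)\otimes\Q$ with $x^2=6$, and assume that $E\cdot x=3$ for
all~$E$. The vectors $E-\frac12x$ lie in the negative definite space $x^\perp$.
They have square $-\frac32$ and products $E\cdot E'-\frac32$. Hence, they span
a system of equiangular lines with angle $\arccos\frac13$, and two distinct
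classes give the same line if and only if $E+E'=x$.

Let $\ell$ be the number of these lines and $\delta\le5$ the dimension of their
span. The inequality $(\operatorname{tr}\Gamma)^2\le\delta\operatorname{tr}\Gamma^2$
for their Gram matrix~$\Gamma$ gives the usual bound
\begin{equation}\label{eq.lines}
\ell\le8\delta/(9-\delta),\qquad\text{i.e.,}\quad
\ell\le2,4,6,10\quad\text{for $\delta\le2,3,4,5$}.
\end{equation}
Call a triple of lines \emph{acute} if it has directing vectors at pairwise
acute angles. A quadruple contains $4$, $2$, or $0$ acute triples, and the Gram
determinant of its four vectors $E-\frac12x$ is, respectively, $3$, $2$,
or~$0$.

\subsection{Degree $12$}

\begin{proposition}\label{prop.11}
Let $m=11$. Then $N\le88$ if $p\ne7$, and $N\le120$ if $p=7$. If $p=0$ and
$N=88$, then $r=3$.
\end{proposition}

\begin{proof}
The involution $x\mapsto L-x$ interchanges the types $D$ and $D^*$, as well as
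$\Theta$ and $\Theta^*$. Thus, each $D$ accounts for $40$ conics and each
$\Theta$ for at most~$20$.

\emph{Case 1: there is a class $D$.} We have $D\cdot D'=5$ for any $D'\ne D$,
and $D\cdot\Theta\in\{3,4\}$ for any~$\Theta$. In these three cases,
$L-D-D'$, $D-\Theta$, or $L-D-\Theta$ is short. Hence, $D$ is unique and $r=0$.
Next, $D\cdot E\in\{2,3\}$, and the value $2$ would make $D-E$ short.

The classes $x:=L-D$ and $z:=L-2D$ span $[6]\oplus[-2]$, and $E\cdot x=3$,
$E\cdot z=0$ for all~$E$. Thus, \S\ref{s.lines} applies, with
$\delta\le\rho(A)-2$. Since $x-E$ is again of type~$E$, we have $N=56+8\ell$.

A quadruple with two acute triples would give, together with $x$ and~$z$, six
classes with determinant $-24$. This contradicts Lemma~\ref{lem.det}. Hence,
either all triples are acute or none is. In the former case the lines are
linearly independent, and in the latter $\delta\le3$. In both cases, $\ell\le4$
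and $N\le88$. If $p=0$, then $\delta\le2$ and $N\le72$.

\emph{Case 2: there is no class $D$.} Then $E\cdot E'\le2$, since the only
other value, $3$, would make $L-E-E'$ a class of type~$D$. For $i\ne j$, we have
$\Theta_i\cdot\Theta_j=3$, and
\[
E_{ij}:=L-\Theta_i-\Theta_j
\]
is of type~$E$. Furthermore, $E\cdot\Theta_i\in\{2,3\}$. If the value is~$3$,
then $L-E-\Theta_i$ is another class of type~$\Theta$, so $E$ is one of the
$E_{ij}$. We call the remaining classes $E$ \emph{extra}. For an extra class,
\[
\ip{\Theta_i,\Theta_i}=5,\qquad\ip{\Theta_i,\Theta_j}=-\tfrac12,\qquad
\ip{E,\Theta_i}=1.
\]
Thus, the projection of $E$ to the span of $\Theta_1,\ldots,\Theta_k$ in~$V$
has square $c_k:=2k/(11-k)$, and \eqref{eq.det} gives
\[
|{\det(L,\Theta_1,\ldots,\Theta_k)}|=22-2k,\qquad
|{\det(L,\Theta_1,\ldots,\Theta_k,E)}|=36-4k.
\]
Now we apply Lemma~\ref{lem.det}. Since $12$ is not a square, $r\le4$.

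If $r=4$, the determinant $14$ forces $p=7$. There is no extra class, as $20$
is not a square. Hence, $N\le16+80+24=120$.

If $r=3$, an extra class would give the determinant $24$, forcing $p=3$ and
$\rho(A)=6$. As $E_{12}\cdot E_{13}=1$, this contradicts Lemma~\ref{lem.3}.
Hence, $N\le16+60+12=88$.

If $r\le2$, project the extra classes to the orthogonal complement of the
$\Theta_i$ in~$V$. We obtain a spherical two-distance set in $\R^{5-r}$ with
products $\frac72-c_r$ and $-2-c_r$. By Musin~\cite{Musin}, a spherical
two-distance set in $\R^d$ whose two products have nonnegative sum has at most
$\frac12d(d+1)$ points. Hence,
\[
N\le16+20r+4\tbinom r2+4\tbinom{6-r}2\le84.\qedhere
\]
\end{proof}

\subsection{Degree $16$}

\begin{proposition}\label{prop.12}
Let $m=12$. Then $N\le64$ if $p\ne3$, and $N\le112$ if $p=3$.
\end{proposition}

\begin{proof}
There is no class $D$, as $L-2D$ would be short. There is no class $\Theta^*$,
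as $L-\Theta^*$ would be of type~$D$. A class $D^*$ vanishes in~$V$, so it
equals $x:=\frac12L$. Note that \S\ref{s.lines} applies to this vector~$x$,
whether it is integral or not.

Let $x\in\NS(A)$. Then $r=0$, as $x-\Theta$ would be short, and $N=32+8\ell$.
If $\delta\ge4$, there are five classes with determinant $18$ or $12$, so that
$p=3$. The statement now follows from~\eqref{eq.lines}.

Let $x\notin\NS(A)$. Then $t=\ell$ and $N=16+16r+4\ell$. We have
$E\cdot\Theta=2$, since the only other value, $3$, would give
$2E+3\Theta=3x$. Thus, $\ip{E,\Theta}=0$, and \eqref{eq.lines} implies that
$N\le56$ if $r\le1$.

Assume that $r\ge2$. Distinct classes of type~$\Theta$ have
$\Theta_i\cdot\Theta_j=3$ and make an angle of $120^\circ$ in~$V$. Since
$L-\Theta_1-\Theta_2$ is of type~$\Theta$, we have $r=3$. It remains to show
that $t=0$. Given a class~$E$, none of $L$, $E$, $L+E$ is in $2\NS(A)$; for the
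last one, note that $(L+E)^2=36$. Hence, $L$ and $E$ span a totally singular
plane~$W$ in the split quadratic space of~(A1), and $W^\perp/W$ is a split
plane. On the other hand, $\Theta_1-\Theta_2$ and $\Theta_2-\Theta_3$ span an
anisotropic plane in~$W^\perp$. This is a contradiction.
\end{proof}

\section{Surfaces of degree at least $20$}\label{S.high}

Here $m\ge13$. We have $E\cdot E'\in\{1,2\}$ for distinct classes. We also have
$r\le1$, since otherwise $\ip{\Theta,\Theta'}\le16-\frac32m<-(16-m)$. By
Corollary~\ref{cor.irr},
\begin{equation}\label{eq.N}
N=16+16r+4t.
\end{equation}

\subsection{Surfaces with a class $\Theta$}\label{s.Theta}

\begin{proposition}\label{prop.Theta}
If $r=1$, then $m\le16$, and $N\le40$, $48$, $36$, $32$ for $m=13$, $14$, $15$,
$16$, respectively.
\end{proposition}

\begin{proof}
We have $\ip{\Theta,\Theta}=16-m\ge0$ and $E\cdot\Theta=2$ for all~$E$. Hence,
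there are vectors $y,z_i\in\Theta^\perp$ such that
\begin{equation}\label{eq.yz}
L=4\Theta+y,\quad E_i=\Theta+z_i,\quad
y^2=2m-32,\quad z_i^2=y\cdot z_i=-2,
\end{equation}
and $z_i\cdot z_j\in\{0,-1\}$ for $i\ne j$. If $m=16$, then $y=0$ and $t=0$.
If $m=15$, then $z_i=y$ and $t\le1$.

If $m=14$, the vectors $z_i-\frac12y$ are pairwise orthogonal or opposite. If
three of them were pairwise orthogonal, we would have
$\det(\Theta,y,z_1,z_2,z_3)=8$, contrary to Lemma~\ref{lem.det}. Hence,
$t\le4$.

Let $m=13$, and assume that $t\ge3$. The determinant
$\det(\Theta,y,z_1,z_2,z_3)$ equals $0$, $16$, $16$, or $24$ if the number of
nonzero products among $z_1,z_2,z_3$ is $0$, $1$, $2$, or~$3$. The value $16$
is ruled out by Lemma~\ref{lem.det}, and $24$ by Lemmas~\ref{lem.det}
and~\ref{lem.3}. In the remaining case, $\Theta,z_1,z_2,z_3$ are pairwise
orthogonal. By~(A1), they are linearly dependent modulo~$2$. Thus, the sum of
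some of them is in $2\NS(A)$, and its square is divisible by~$8$. This sum must
be some $\Theta+z_i=E_i$, which is primitive. Hence, $t\le2$.
\end{proof}

\subsection{Surfaces without a class $\Theta$}\label{s.graph}
Let $r=0$. Consider the graph $H$ whose vertices are the classes of type~$E$,
two of them being adjacent if $E\cdot E'=2$. It has the following properties.
\begin{enumerate}
\item\label{i.triangle} There are no triangles. Indeed, the sum $Z$ of the
vertices of a triangle has $\ip{Z,Z}=81-6m$. This forces $m=13$, and then
$L-Z$ is of type~$\Theta$.
\item\label{i.five} Any five vertices span at least two edges. Otherwise, their
Gram determinant is~$4$.
\item\label{i.four} For any four vertices, $\det(L,E_1,\ldots,E_4)$ is given by
Table~\ref{tab.four}, see~\eqref{eq.det}.
\end{enumerate}
We call a four-vertex graph \emph{forbidden} if its entry in the table violates
Lemma~\ref{lem.det}. A forbidden graph is not an induced subgraph of~$H$.

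\begin{table}[ht]
\caption{Triangle free graphs on four vertices}\label{tab.four}
\small
\begin{tabular}{llccc}
\hline
Edges&Determinant&$m=13$&$14$&$15$\\
\hline
none&$6(24-m)$&66&60&54\\
a single edge&$8(18-m)$&40&32&24\\
two disjoint edges&$0$&0&0&0\\
a path with two or three edges&$2(108-7m)$&34&20&6\\
a star with three edges&$24(15-m)$&48&24&0\\
a square&$6(72-5m)$&42&12&$-18$\\
\hline
\end{tabular}
\end{table}

\begin{lemma}\label{lem.graph}
Let $t\ge5$. Then $t\le6$ in each of the following cases:
\begin{itemize}
\item[(a)] the paths, the star, and the square are forbidden;
\item[(b)] the single edge and the star are forbidden;
\item[(c)] the single edge and the paths are forbidden.
\end{itemize}
In case {\rm(c)}, the graph $H$ is complete bipartite.
\end{lemma}

\begin{proof}
(a) All valencies are at most~$1$. Hence, among any seven vertices there would
be five spanning at most one edge, contrary to~(\ref{i.five}).

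(b) All valencies are at most~$2$. Pick an edge, which exists
by~(\ref{i.five}). If $t\ge7$, there are three other vertices not adjacent to
its ends. By~(\ref{i.triangle}), two of them are not adjacent to each other,
and we obtain a forbidden subgraph.

(c) Suppose that a vertex $v$ is adjacent to neither end of an edge. Any fourth
vertex must complete this triple to two disjoint edges, so it is adjacent
to~$v$ and to neither end. Two such vertices are not adjacent to each other,
and together with the edge they form a forbidden subgraph. Hence, there is no
such~$v$. Being triangle free, $H$ is then a complete bipartite graph $K_{a,b}$
with $a,b\ge1$. The Gram determinant of its vertices is
$\pm\bigl((a-1)(b-1)-4ab\bigr)\ne0$, so $t\le\rho(A)\le6$.
\end{proof}

\begin{proposition}\label{prop.mid}
Let $r=0$. If $m=13$, $14$, or $18$, then $t\le6$. If $m=15$, $16$, or $17$,
then $t\le4$, except that for $(p,m)=(3,15)$ one has $t\le10$.
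\end{proposition}

\begin{proof}
We can assume that $t\ge5$. Part (a) of Lemma~\ref{lem.graph} applies if $m=18$
or $(p,m)=(5,13)$. Part (b) applies if $(p,m)=(17,13)$ or $(5,14)$. Part (c)
applies in all other cases except $(3,15)$.

A complete bipartite graph with at least five vertices contains either a
square or both a star and four independent vertices. For $15\le m\le17$ and
$(p,m)\ne(3,15)$, each alternative involves a forbidden graph. Hence, $t\le4$
in these cases.

Let $(p,m)=(3,15)$. If a vertex $E$ has three neighbours $E_1,E_2,E_3$, then
$2E+E_1+E_2+E_3$ vanishes in~$V$. Pairing this relation with any other vertex,
we see that this vertex is adjacent to exactly one $E_i$ and not to~$E$. Thus,
all valencies are at most~$3$, and $t\le1+3+6$ if the value $3$ is attained.
Otherwise, $H$ is a union of paths and cycles of length at least~$5$. It then
has at least $\frac25t$ independent vertices, and $t\le10$ by~(\ref{i.five}).
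\end{proof}

\begin{proposition}\label{prop.large}
Let $m\ge19$. Then $r=0$ and $t\le4$. Moreover, $t\le2$ if $m>27$, and $t\le1$
if $m>36$. If $t=4$, then either $m=24$ or $(p,m)$ is one of $(3,20)$,
$(3,21)$, $(3,23)$, $(5,19)$.
\end{proposition}

\begin{proof}
We have $r=0$ by Proposition~\ref{prop.Theta}. The graph $H$ has no edges, as
$9-m<-9$. Hence, $t\le4$ by~(\ref{i.five}). The sum $Z$ of all vertices has
\begin{equation}\label{eq.Z}
\ip{Z,Z}=9t^2-\tfrac12mt(t-1)\ge0,
\end{equation}
so that $m\le36$, $27$, $24$ for $t=2$, $3$, $4$.

Let $t=4$ and $m<24$. By Table~\ref{tab.four}, $A$ is supersingular and $p$
divides $3(24-m)$. Thus, $p=3$ or $(p,m)=(5,19)$. The four classes span
$\bU\oplus\bA_2$, and $L-2Z$ is orthogonal to them and has square $2m-48$.
If $p=3$, then $A\cong E_1\times E_2$, and both factors are the unique
supersingular curve. Its endomorphism ring is the orthogonal sum of two copies
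of the Eisenstein integers. Hence, the orthogonal complement of $E_1,E_2$ is
$\bA_2\oplus\bA_2$, and that of all four classes is $\bA_2$. Among
$-2,-4,\ldots,-10$, this lattice represents only $-2$, $-6$, $-8$.
\end{proof}

\section{Extremal surfaces}\label{S.examples}

By Lemma~\ref{lem.smooth} and Proposition~\ref{prop.types}, it suffices to find
admissible pairs $(A,L)$ containing the required classes. When embedding a
lattice into $\NS(A)$, we choose the sign so that $L$ is ample. Note that a
short class $G$ has $0<\ip{G,G}\le4$.

\subsection{The case $m\ge17$}\label{s.ex.large}

\begin{lemma}\label{lem.CS}
Let $Z$ be the sum of $k$ primitive isotropic classes of degree~$6$. If
$k(m-12)>4\ip{Z,Z}^{1/2}$, then $(A,L)$ is admissible.
\end{lemma}

\begin{proof}
A short class $G$ meets each of the $k$ classes positively. Hence,
$\ip{G,Z}\le k(6-\frac12m)$, contrary to the Cauchy--Schwarz inequality.
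\end{proof}

Consider the following graphs $H$: two disjoint edges for $m=17$; three
disjoint edges for $m=18$; four isolated vertices for $m=24$; three isolated
vertices for the other values $19\le m\le27$; two isolated vertices for
$28\le m\le36$. Let $S$ be the lattice generated by $L$ and the vertices, with
the intersections prescribed in \S\ref{s.graph}, modulo its kernel. In each
case the matrix $[\ip{E_i,E_j}]$ is positive semidefinite of rank at most~$3$,
and each $E_i$ has product~$1$ with some~$E_j$. Hence, (A4) applies and the
$E_i$ are primitive.

For $m\ge37$, pick an integer $a>m/6$. Take $S=\bU\oplus[2m-12a]$ with the
standard basis $E,F,y$, and put $L=aE+6F+y$.

For the four exceptional pairs in Proposition~\ref{prop.large}, let $A$ be the
square of the elliptic curve with $j=0$. The two factors, the diagonal, and the
graph of an automorphism of order~$6$ meet pairwise once and span
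$\bU\oplus\bA_2$. Let $Z$ be their sum, and put $L=2Z+y$, where $y$ is
orthogonal to them and $y^2=2m-48$. For $p=3$, such a vector exists in the
second copy of~$\bA_2$. For $p=5$, it is given by the Frobenius endomorphism,
which has degree~$5$ and is orthogonal to the Eisenstein integers.

All these pairs are admissible by Lemma~\ref{lem.CS}. For $m\ge25$, take $k=1$.
For $19\le m\le24$, take $k=3$, so that $\ip{Z,Z}\le24$ by~\eqref{eq.Z}. For
$m=17$ or $18$, take all vertices, so that $\ip{Z,Z}=8$ or~$0$.

\subsection{The case $13\le m\le16$}
We look for classes as in~\eqref{eq.yz}. By the Cauchy--Schwarz inequality, a
short class $G$ would have $G\cdot\Theta=1$. Let $S=\Z\Theta\oplus R$, where
$R$ is as follows.
\begin{itemize}
\item For $m=14$, $15$, $16$, let $R=\bA_3$ and pick $y\in R$ of square $-4$,
$-2$, $0$. There are $4$, $1$, $0$ roots $z$ with $y\cdot z=-2$.
\item For $m=13$, let $R$ be generated by $y,z_1,z_2$ with $z_1\cdot z_2=-1$.
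Then $\det R=-10$.
\end{itemize}
Since $R\supset\bA_2$, we have $S\supset\bU$, and (A4) applies.

Suppose that $G^2=0$ and $G\cdot\Theta=1$. Then $G\notin S\otimes\Q$, because
$\Theta\cdot S\subset2\Z$ and $\NS(A)/S$ has no $2$-torsion. As
$(G-\frac12\Theta)^2=-\frac12$, we have
\[
0<\det(S+\Z G)\le\tfrac12|{\det S}|=|{\det R}|.
\]
By Lemma~\ref{lem.det}, this is possible only if $m=13$, $A$ is supersingular,
and $p=3$ or~$5$. The prime $3$ splits in $\Q(\sqrt{-20})$, so for $p=3$ the
surface given by (A4) is ordinary.

For $(p,m)=(5,13)$, we use (A3) instead and take
$\NS(A)=[2,1,-2]\oplus\bA_4$, with $\Theta$ the first generator. Any class $G$
with $G\cdot\Theta=1$ has $G^2\le-2$, so it is not short. In the standard
coordinates of~$\bA_4$, take $y=(2,0,0,-1,-1)$, $z_1=(1,-1,0,0,0)$, and
$z_2=(1,0,-1,0,0)$.

\subsection{The cases $m=11$ and $12$, $p\ne3$}\label{s.ex.11}
For $k=3,4$, let $S_k$ be the lattice with basis $L,\Theta_1,\ldots,\Theta_k$,
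where $L^2=22$ and $\Theta_i\cdot\Theta_j=3$ for $i\ne j$. We have
$\det S_3=-16$ and $\det S_4=14$. For $x=gL+\sum g_i\Theta_i\notin\Z L$,
\[
\ip{x,x}=\tfrac{11}2\textstyle\sum g_i^2-\frac12\bigl(\sum g_i\bigr)^2\ge5.
\]
Hence, $S_k$ has no short classes. If $S_k$ is primitive in $\NS(A)$, then
$L-\Theta_i\notin2\NS(A)$. If, moreover, the pair is admissible, it has at least
$16+20k+4\binom k2$ conics, i.e., $88$ or $120$.

Since $E_{12}\cdot E_{13}=1$, (A4) applies to~$S_3$. The embedding is primitive,
as $|{\det S_3}|$ is a power of~$2$. Suppose that $G\notin S_3$ is short, and
let $\nu$ be its squared distance in~$V$ from the span of the~$\Theta_i$. If
$\deg G\le3$, then $\nu\le\frac94$. If $\deg G=4$, then
$|\ip{G,\Theta_i}|\ge\frac52$ for each~$i$, so that
$\nu\le4-\frac2{11}\cdot\frac{75}4<1$. In both cases,
\[
0<\det(S_3+\Z G)=\tfrac{32}{11}\nu<7,
\]
which forces $p=3$. Thus, we obtain $88$ conics whenever $p\ne3$.

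On the same surface, no $\Theta_i$ is a sum of two elliptic curves, so every
elliptic curve meets each $\Theta_i$ at least twice. Hence, the polarization
$\Theta_1+\Theta_2+\Theta_3$ is admissible. It has $m=12$ and $r=3$, which gives
$64$ conics.

For $p=7$, extend $S_4\oplus\Z w$, $w^2=-14$, by $\frac12(L+w)$. The result is
even and has discriminant group $(\Z/7)^2$, so (A3) applies. The sublattice
$S_4$ is primitive, and any class outside it has $\ip{x,x}\ge\frac{77}4$.
Hence, the pair is admissible, and we obtain $120$ conics.

\subsection{Three surfaces in characteristic $3$}
Let $x^2=6$, and extend $\Z x\oplus\bA_5$ by the twenty isotropic vectors
\[
E_g:=\tfrac12x+g,\qquad
g=\bigl(\pm\tfrac12,\ldots,\pm\tfrac12\bigr),\quad\textstyle\sum g_i=0.
\]
This extension has index~$2$ and discriminant group $(\Z/3)^2$, so (A3)
applies. An isotropic class $G$ with $G\cdot x>0$ has the form $\frac a2x+v$,
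where $a\ge1$ is an integer, $v\in\bA_5\otimes\Q$, and $v^2=-\frac32a^2$.
\begin{itemize}
\item Let $L=2x$, so that $m=12$. Then $\deg G=6a>4$. The class $x$ is of
type~$D^*$ and all $E_g$ are of type~$E$, which gives $112$ conics.
\item Let $L=2x+z$ for a root $z\in\bA_5$, so that $m=11$. Then
$\deg G\ge(6-\sqrt3)a>4$. The class $x+z$ is of type~$D$, and the eight classes
$E_g$ orthogonal to~$z$ are of type~$E$. This gives $88$ conics.
\item Let $L=\frac52x+\frac12(-1,-1,-1,-1,-1,5)$, so that $m=15$. The ten
classes $E_g$ with $g_6=\frac12$ have degree~$6$ and sum~$2L$. The pair is
admissible by Lemma~\ref{lem.CS}, and we obtain $56$ conics.
\end{itemize}

\section{Remaining proofs}\label{S.proofs}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
For $n\le2$, see \cite{D4,D8}. For $n=m-8\ge3$, the upper bounds are given by
Propositions \ref{prop.11}, \ref{prop.12}, \ref{prop.Theta}, \ref{prop.mid},
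and~\ref{prop.large}, together with~\eqref{eq.N}. They are attained by the
surfaces of \S\ref{S.examples}. The last assertion is
Corollary~\ref{cor.irr}. \qed

\subsection{Proof of Theorem~\ref{th.unique}}\label{proof.unique}
Let $S\subset\NS(A)$ be generated by $L$ and the classes of types $E$
and~$\Theta$. The proofs of the upper bounds determine the pair $(S,L)$:
\begin{itemize}
\item for $n=3$, it is the lattice $S_3$ of \S\ref{s.ex.11};
\item for $n=6$, we have $r=1$, and the vectors $z_i-\frac12y$ form two
opposite pairs;
\item for $n=10$, the graph $H$ consists of three disjoint edges;
\item for $n=16$, it consists of four isolated vertices.
\end{itemize}
The lattice $S$ has rank~$4$ and determinant $-16$, $-8$, $-4$, $-3$,
respectively.

We claim that $\NS(A)=S$. In the last three cases this holds because
$\det T(A)\ge3$. For $n=3$, put $Z=\Theta_1+\Theta_2+\Theta_3$. A proper even
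overlattice contains a vector $\frac12v$ with $v\in S\smallsetminus2S$,
$v\cdot S\subset2\Z$, and $8\mid v^2$. Modulo $2S$, the candidates for $v$ are
$L$, $Z$, $L-Z$, of squares $22$, $24$, $-2$. Hence, the overlattice contains
the short class $\frac12Z-\Theta_1$, which is impossible.

It follows that $T(A)$ is $[2,0,8]$, $[2,0,4]$, $[2,0,2]$, $[2,1,2]$, and
$T(X)$ is obtained by doubling the form. (For $n=3$, the other form $[4,0,4]$
of determinant~$16$ is excluded, since $\frac12L$ is an element of order~$2$
and non-integral square in the discriminant group.)

Each of these four lattices has a reflection against a vector of square~$2$,
which acts trivially on the discriminant group. All automorphisms of their
discriminant forms lift to isometries: they are $\pm1$ and, for $[2,0,2]$, the
transposition. Hence, any two extremal pairs $(A,L)$, $(A',L')$ are related by
a Hodge isometry of~$H^2$ taking $L$ to~$L'$.

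The lattice $S$ contains a $(-2)$-vector orthogonal to~$L$, namely $E-E'$ with
$E\cdot E'=1$. Composing with its reflection if necessary, we can assume that
the isometry preserves the natural orientation of $H^2=\bigwedge^2H^1$. By
Shioda's Torelli theorem~\cite{Shioda}, such an isometry is induced, up to
sign, by an isomorphism of abelian surfaces. The sign is positive since $L$ and
$L'$ are ample. This proves the uniqueness.

For $n=3$, all degrees in $S$ are even, so $X$ has no lines by~\eqref{eq.u}. In
the other cases the conics are irreducible by Corollary~\ref{cor.irr}. \qed

\subsection{Proof of Theorem~\ref{th.quartic}}\label{proof.quartic}
Let $m=9$. Call a class $u=(x;a)\in\NS(X)$ \emph{critical} if
\[
\deg x>0,\qquad\text{all $a_i\ge0$},\qquad u^2\in\{-2,0\},\qquad u\cdot h\le2.
\]
In this case, we also call $x$ critical. By~\cite{SD}, $h$ is very ample if and
only if every critical class has $u^2=-2$ and $u\cdot h>0$. The conics are then
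the Kummer divisors and the critical classes with $u\cdot h=2$. From
\eqref{eq.weights} and~\eqref{eq.u} we have the following principle:
\begin{itemize}
\item[$(*)$] the number of critical classes with given $x$, $u^2$, $u\cdot h$
depends only on $x^2$, on $\deg x$, and on whether $x\in2\NS(A)$.
\end{itemize}

\begin{lemma}\label{lem.13}
If $x$ is critical, then $\ip{x,x}\le13$.
\end{lemma}

\begin{proof}
Put $d=\sum(a_i-1)$ and $\Delta=\sum(a_i-1)^2$. Both numbers are even, and
\[
|d|\le\Delta,\qquad3|d|\le\Delta+32,\qquad d^2\le16\Delta.
\]
If $u^2=0$, then \eqref{eq.u} gives
$\ip{x,x}\le9+\frac14d^2-\frac92\Delta\le9$. If $u^2=-2$, it gives
\[
\ip{x,x}\le27+\tfrac14d^2-\tfrac92\Delta.
\]
The right-hand side is at most $13$ unless $\Delta\le2$ or $\Delta=|d|=16$. If
$\Delta=2$, exactly $14$ of the $a_i$ are odd. In the other cases, $a$ is the
constant function $0$, $1$, or~$2$, and $x^2\equiv4\bmod8$. Both possibilities
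contradict~\eqref{eq.weights}.
\end{proof}

Let $p\ge631$, and let $S\subset\NS(A)$ be the primitive hull of $L$ and all
critical classes. By \eqref{eq.det} and Hadamard's inequality,
\[
|{\det(L,x_1,\ldots,x_k)}|\le18\,(26/9)^k
\]
for any critical $x_1,\ldots,x_k$. This is less than $2p$ for $k=4$ and less
than~$p$ for $k\le3$. By Lemma~\ref{lem.det}, $S$ has rank at most~$4$, and
hence $\det S$ is prime to~$p$.

For each prime $q\ne p$, the lattice $S\otimes\Z_q$ is primitive in
$H^2(A,\Z_q(1))\cong3\bU\otimes\Z_q$. Nikulin's conditions
\cite[Theorem 1.12.2]{NF} for a primitive embedding $S\hookrightarrow3\bU$
concern only the signature and the primes dividing $\det S$, so they are
satisfied. By the surjectivity of the period map~\cite{Shioda}, $S=\NS(A')$ for
a complex abelian surface~$A'$. If $h$ is very ample on~$X$, then, by~$(*)$,
the pair $(A',L)$ gives a complex Barth--Bauer quartic with the same number of
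conics. This number is at most $800$ by~\cite{D4}.

Conversely, let $(A_0,L)$ give the complex quartic with $800$ conics.
By~\cite{D4}, $\NS(A_0)$ has rank~$4$ and determinant $-40$, and it is
rationally generated by $L$ and critical classes. By~\cite{SM}, $A_0$ is a
product of curves with complex multiplication, so it has a good reduction $A$
modulo~$p$. The sublattice $\NS(A_0)\subset\NS(A)$ is primitive. Since
$S\supset\NS(A_0)$ has rank at most~$4$, the two lattices coincide. By~$(*)$,
the pair $(A,L)$ gives a Barth--Bauer quartic with $800$ conics.

Finally, let $p=29$. Consider the lattice with basis
$L,\Theta_1,\ldots,\Theta_4$, where
\[
L^2=18,\qquad L\cdot\Theta_i=8,\qquad\Theta_i^2=2,\qquad
\Theta_i\cdot\Theta_j=3\quad(i\ne j).
\]
Its determinant is $58$. Add an orthogonal vector $w$ with $w^2=-58$, and extend
by $\frac12(L+w)$. The result is even with discriminant group $(\Z/29)^2$, so
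(A3) applies. For $x=gL+\sum g_i\Theta_i+\frac12bw$, we have
\[
\ip{x,x}=\tfrac92\textstyle\sum g_i^2+\frac52\bigl(\sum g_i\bigr)^2
+\frac{261}4b^2.
\]
By Lemma~\ref{lem.13}, each critical class lies in one of the four primitive
sublattices $\Z L+\Z\Theta_i$ or one of the six primitive sublattices
$\Z L+\Z(\Theta_i-\Theta_j)$. Any two of these ten sublattices meet in $\Z L$.

These are the N\'eron--Severi lattices of the abelian surfaces in the
codimension~$1$ strata $4$ and~$7$ of~\cite{D4}, those with patterns $6_0$ and
$12_2$. A very general quartic in these strata is smooth and has $352+80$ and
$352+48$ conics, respectively, of which $352$ lie over $\Z L$. By~$(*)$, the
class $h$ is very ample, and the number of conics is
\[
352+4\cdot80+6\cdot48=960.
\]
This completes the proof. \qed

\end{document}
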